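\documentclass[11pt]{article}
\usepackage{amsthm,amsmath,amssymb}
\usepackage[authoryear,round]{natbib}
\usepackage[left=1.1in,right=1.1in,top=1in,bottom=1in]{geometry}

\newcommand{\N}{{\mathbb N}}
\newcommand{\PP}{{\mathbb P}}
\newcommand{\EE}{{\mathbb E}}
\newcommand{\FF}{{\mathcal F}}
\newcommand{\sG}{{\mathcal G}}
\newcommand{\lzer}{{\mathbb L}^0}
\newcommand{\lone}{{\mathbb L}^1}
\newcommand{\ltwo}{{\mathbb L}^2}
\newcommand{\eps}{\varepsilon}
\newcommand{\conv}{\operatorname{conv}}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\begin{center}
\Large\sc
Convex compactness by expanding a square
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
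\end{center}

\bigskip

\begin{quote}
{\bf Abstract.}
A short proof is given of \v{Z}itkovi\'c's theorem that, for closed convex
sets of non-negative random variables, convex compactness is equivalent to
boundedness in probability. Sufficiency comes from expanding
$(e^{-f}-e^{-g})^2$ and applying Cantor's intersection theorem in $\ltwo$.
Necessity comes from applying the definition to one explicit decreasing
sequence of sets. No nets, moduli of concavity, weak topologies or lemmas of
Koml\'os type are used.
\end{quote}

\bigskip

{\footnotesize
\noindent{\em JEL Codes:} C61, C62

\medskip

\noindent{\em 2020 Mathematics Subject Classification:} Primary. 46A16;
Secondary. 46N10, 60A10

\medskip

\noindent{\em Keywords:} boundedness in probability, convex compactness,
finite-intersection property, parallelogram law
}

\section{Introduction}

The purpose of this note is to give a short, self-contained proof of the main
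result of \cite{Zit10}: among closed convex sets of non-negative random
variables, the convexly compact ones are those bounded in probability. That
paper shows how the result can replace compactness in minimization, minimax
and equilibrium problems, where the natural topology is that of convergence in
probability and local convexity is not available.

\medskip

The subject grew out of the theorem of \cite{Kom67} and its variant for convex
combinations, Lemma A1.1 of \cite{DelSch94}. Sufficiency of boundedness was
obtained independently by \cite{Pra05}. Here we rely on the account of
\cite{ChaFukRas21}, who adapt Pratelli's argument to countable products.
Sufficiency can also be reached by a change of measure
\citep[Lemma 2.3]{BraSch99}, followed by the theorem of \cite{BukLoz73} on
bounded convex subsets of $\lone$ that are closed in measure. That route
depends on separation and on the structure of the bidual of $\lone$.

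The closest argument to ours is that of \cite{Zit10}. For sufficiency, it
selects a point in each finite intersection and passes to convex combinations
which nearly maximize an exponential utility. It then shows that the resulting
net is Cauchy in probability, by means of a concavity estimate that is uniform
on bounded ranges and a separate bound for large values. For necessity, it
first characterizes convex compactness through subnets of convex combinations.
It then invokes a lower bound for the tails of convex combinations
\citep[Lemma 9.8.6]{DelSch06}.

\medskip

We keep the idea of nearly optimizing an exponential functional, which is
taken from \cite{DelSch94} and \cite{Zit10}. The simplification is to measure
the distance between $f$ and $g$ by $\|e^{-f}-e^{-g}\|_2$. The square of this
distance {\em equals} the midpoint convexity gap of $f\mapsto\EE[e^{-2f}]$, so
there is no concavity estimate to prove and nothing to truncate. What remains
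is the classical argument which derives the intersection property of bounded
closed convex sets in a Hilbert space from the parallelogram law; see
\cite{Kel14} for a version in metric spaces. For necessity, we observe that
the complement in the positive orthant of an open ball about the origin is
closed and convex. The proof of Dini's theorem then applies directly.

Section 2 fixes the terminology, and Section 3 contains the theorem and its
proof. Section 4 recovers the lemma of Delbaen and Schachermayer as a
by-product.

\section{Convex compactness}

A family of sets has the {\em finite-intersection property} if each of its
non-empty finite subfamilies has a common point.

\begin{definition}[\citealp{Zit10}]
Let $C$ be a convex set in a topological vector space. We call $C$
{\em convexly compact} if $\bigcap_{\alpha\in A}F_\alpha\neq\emptyset$ whenever
$\{F_\alpha\}_{\alpha\in A}$ is a non-empty family of closed convex subsets of
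$C$ with the finite-intersection property.
\end{definition}

The only topological tool we need is Cantor's intersection theorem: in a
complete metric space, a decreasing sequence of non-empty closed sets whose
diameters tend to $0$ has a common point.

\section{A space of random variables}

\subsection{An identity in $\lzer_+$}

Fix a probability space $(\Omega,\FF,\PP)$. We write $\lzer$ for the space of
real random variables modulo a.s.\ equality, with the metric
$d(f,g)=\EE[1\wedge|f-g|]$ of convergence in probability, and $\lzer_+$ for its
non-negative elements. A set $C\subseteq\lzer_+$ is {\em bounded in
probability} if $\sup_{f\in C}\PP[f\geq M]\to0$ as $M\to\infty$.

For $f\in\lzer_+$, put $J(f)=\EE[e^{-2f}]\in[0,1]$. Expanding the square, we get
\begin{equation}\label{equ:square}
\|e^{-f}-e^{-g}\|_2^2=J(f)+J(g)-2J\big(\tfrac{f+g}{2}\big),
\qquad f,g\in\lzer_+,
\end{equation}
where $\|\cdot\|_2$ is the norm of $\ltwo(\PP)$.

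\subsection{Convex compactness in $\lzer_+$}

\begin{theorem}[{\citealp[Theorem 3.1]{Zit10}}]\label{thm:main}
Let $C\subseteq\lzer_+$ be closed and convex. Then $C$ is convexly compact if
and only if $C$ is bounded in probability.
\end{theorem}

\begin{proof}
$\Leftarrow$\quad
Let $\{F_\alpha\}_{\alpha\in A}$ be closed convex subsets of $C$ with the
finite-intersection property, and let $\sG$ be the family of their finite
intersections. Set
\[
m=\sup_{G\in\sG}\,\inf_{f\in G}J(f)\in[0,1].
\]
Since $\sG$ is stable under finite intersections, we can choose
$G_1\supseteq G_2\supseteq\cdots$ in $\sG$ with $J\geq m-2^{-n}$ on $G_n$. The
sets
\[
K_n=\{f\in G_n: J(f)<m+2^{-n}\}
\]
decrease. Each $K_n$ meets each $F_\alpha$, because $G_n\cap F_\alpha\in\sG$
and so the infimum of $J$ over $G_n\cap F_\alpha$ is at most $m$. For
$f,g\in K_n$ the midpoint $\frac{f+g}2$ lies in $G_n$, and \eqref{equ:square}
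gives
\[
\|e^{-f}-e^{-g}\|_2^2\leq 2(m+2^{-n})-2(m-2^{-n})=4\cdot2^{-n}.
\]
By Cantor's theorem, the $\ltwo$-closures of the sets $\{e^{-f}:f\in K_n\}$
have a common point $h$. Clearly $0\leq h\leq1$. Put $f^*=-\log h$, with values
in $[0,\infty]$.

Fix $\alpha\in A$ and pick $f_n\in K_n\cap F_\alpha$. Then
$\EE\sum_n(e^{-f_n}-h)^2\leq\sum_n4\cdot2^{-n}<\infty$, so $f_n\to f^*$ a.s.
The limit is a.s.\ finite, since Fatou's lemma gives
\[
\PP[f^*=\infty]\leq\liminf_n\PP[f_n\geq M]\leq\sup_{f\in C}\PP[f\geq M]
\longrightarrow0\quad\text{as }M\to\infty.
\]
As $F_\alpha$ is closed, $f^*\in F_\alpha$. But $f^*$ does not depend on
$\alpha$, so $f^*\in\bigcap_{\alpha\in A}F_\alpha$.

\medskip

$\Rightarrow$\quad
Given $\eps>0$, consider the decreasing sequence of sets
\[
F_n=\{f\in C:\EE[1\wedge(f/n)]\geq\eps\},\qquad n\in\N.
\]
They are closed because $f\mapsto d(f/n,0)$ is continuous, and convex because
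$x\mapsto1\wedge x$ is concave. By dominated convergence, their intersection is
empty. Convex compactness therefore forces $F_n=\emptyset$ for some $n$. Hence,
for all $f\in C$ and $M\geq n$,
\[
\PP[f\geq M]\leq\EE[1\wedge(f/n)]<\eps.\qedhere
\]
\end{proof}

\begin{remark}
For $C=\{f:0\leq f\leq1\}$, convergence in probability is the same as
convergence in $\ltwo$, and the theorem reduces to the Hilbert-space
intersection property for subsets of $C$. The proof above is the usual proof of
this special case, with \eqref{equ:square} in place of the parallelogram law.
The only extra work in the general case is to pass from $e^{-f_n}$ back to
$f_n$ and to check that the limit is finite.
\end{remark}

\section{An application}

In the first half of the proof, closedness and boundedness are used only after
the convergence $f_n\to f^*$ has been established. Up to that point, the sets
$F_\alpha$ may be any convex subsets of $\lzer_+$ with the finite-intersection
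property. The same lines therefore prove the convergence statement of Lemma
A1.1 in \cite{DelSch94}.

\begin{corollary}
For every sequence $\{g_n\}_{n\in\N}$ in $\lzer_+$ there are
$f_n\in\conv\{g_k:k\geq n\}$ which converge a.s.\ to a $[0,\infty]$-valued
random variable.
\end{corollary}

\begin{proof}
Construct $K_n$, $h$ and $f^*$ as above from the sets
$F_j=\conv\{g_k:k\geq j\}$, $j\in\N$, and pick $f_n\in K_n\cap F_n$. Then
$\EE\sum_n(e^{-f_n}-h)^2<\infty$, so $f_n\to f^*$ a.s.
\end{proof}

\end{document}
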